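\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\cb}{\mathcal B}
\newcommand{\app}{\rightsquigarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Higher-dimensional Euler adics]
{Higher-dimensional Euler adic dynamical systems and their path counts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{adic transformation, invariant measure, Martin boundary, Eulerian numbers, stable polynomial}
\subjclass{Primary: 37A05, 37A25, 05A16; Secondary: 60J50}

\begin{abstract}
We find all limits of ratios of path counts in the Euler graph of any dimension $d$, together with the exact condition under which each limit occurs. This gives the complete list of ergodic invariant measures of the associated Bratteli-Vershik system. For $d\geq3$ the symmetric measure is not the only fully supported one: there are families of them with $d-2$ parameters. The proof rests on a differential equation in one variable and on the interlacing of zeros of generating polynomials.
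\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq 2$ and positive numbers $c_1,\dots,c_d$. The {\em $d$-dimensional Euler graph} has vertices $x\in\Z_{\geq0}^d$ and
\[
b_k(x)=c_k+|x|-x_k
\]
edges from $x$ to $x+e_k$, where $|x|=x_1+\dots+x_d$ is the level of $x$. Thus a step in one direction adds an edge in each of the other directions. Nonintegral multiplicities are read as weights. The usual Euler graph is the case $d=2$, $c=(1,1)$.

Let $\dim(p,x)$ be the number of paths from $p$ to $x$, and put $\dim(x)=\dim(0,x)$. For $d\geq3$, $x_1\geq\dots\geq x_d\geq1$ and $|x|\to\infty$, we prove that
\begin{equation}\label{sym}
\frac{\dim(p,x)}{\dim(x)}\ \to\ \prod_{j=0}^{|p|-1}\frac1{|c|+(d-1)j}\qquad\text{for all }p
\end{equation}
if and only if
\begin{equation}\label{crit}
\frac{x_d^{\,d-2}}{x_3\cdots x_{d-1}\,\log(ex_2/x_3)}\ \to\ \infty .
\end{equation}
(The product $x_3\cdots x_{d-1}$ is empty for $d=3$.) We also find every limit that can occur when \eqref{crit} fails. For example, let $d=3$, $c=(1,1,1)$, $x_2\to\infty$ and $x_3/\log x_2\to a\in(0,\infty)$. Then the ratio tends to $\Phi(p)/\Phi(0)$, where
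\begin{equation}\label{three}
\Phi(p)=a^{p_3}\sum_{j=0}^\infty\binom{2|p|+1+j}{j}\frac{a^j}{\Gamma(|p|+p_3+2+a+j)} .
\end{equation}

These limits determine the invariant measures of the adic system on the graph. The right side of \eqref{sym} defines the {\em symmetric measure}. For the usual Euler graph, Bailey, Keane, Petersen and Salama \cite{BKPS} showed that it is ergodic, and Frick and Petersen \cite{FP1} showed that no other ergodic measure has full support. Gnedin and Olshanski \cite{GO} found all ergodic measures and all limits of the ratios. Petersen and Varchenko \cite[Theorem 1.1]{PV1} gave another proof that \eqref{sym} holds when both coordinates tend to infinity, and they designed it with higher dimensions in mind. Strasser \cite{St} proved uniqueness of the fully supported ergodic measure for a family of generalized Euler adics.

In \cite{PV2} it is pointed out that the methods of \cite{BKPS,FP1,GO} are unavailable beyond dimension two. That paper takes a first step for a multi-dimensional analogue with one distinguished direction: it finds the growth of the path counts when one coordinate tends to infinity and the others stay fixed. We know of no earlier classification of ergodic measures in dimension greater than two, either for that graph or for ours. We treat the graph of \cite{PV2} in Section \ref{sec-star}. For the connection with reinforced walks see \cite{FP2}. For $c=(1,\dots,1)$, our numbers $\dim(x)$ count $d$-ary increasing trees and generalized Stirling permutations \cite{JKP,HV}.

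We use the following standard description of invariant measures; see \cite{V,PV1,GO}. Merge parallel edges, and let the {\em weight} of a finite path be the product of the multiplicities along it. Write $X_n=(X_{n,1},\dots,X_{n,d})$ for the vertex at level $n$ of a path from $0$. Adic-invariant (central) probability measures $\mu$ correspond to functions $h\geq0$ with
\begin{equation}\label{harm}
h(0)=1,\qquad h(x)=\sum_k b_k(x)\,h(x+e_k).
\end{equation}
The cylinder given by a path from $0$ to $p$ has measure $h(p)$ times the weight of that path. Ergodicity means triviality of the tail $\sigma$-algebra. The ratios $\dim(p,X_n)/\dim(X_n)$ form a reverse martingale and so converge almost everywhere, to a limit with mean $h(p)$. The measure is ergodic if and only if
\begin{equation}\label{erg}
\lim_{n\to\infty}\frac{\dim(p,X_n)}{\dim(X_n)}=h(p)\qquad\text{$\mu$-almost everywhere, for all $p$.}
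\end{equation}

To state the result we introduce {\em scale functions} $\Lambda_s$ of $s$ nonnegative variables. Put $\Lambda_1=1$ and $\Lambda_2(x_1,x_2)=\log(2+\min(x_1,x_2))$. For $s\geq3$ put
\begin{equation}\label{Lam}
\begin{gathered}
\Lambda_s(x)=\frac1{s-1}\inf_{y\in(0,\infty)^s}\big(x\cdot y+U(y)\big),\\
U(y)=\int_0^\infty\frac{v\,dv}{(v+y_1)\cdots(v+y_s)} .
\end{gathered}
\end{equation}
For $S\subset\{1,\dots,d\}$, let $\Lambda_S(x)$ be $\Lambda_{|S|}$ evaluated at $(x_k)_{k\in S}$.

For $\lambda\in[0,\infty]^d$ let $S(\lambda)=\{k:\lambda_k=\infty\}$. Let $\cb$ be the set of $\lambda$ for which either $|S(\lambda)|\geq2$, or $|S(\lambda)|=1$ and the finite coordinates are integers. For a sequence of points $x\in[0,\infty)^d$ and $\lambda\in\cb$, write $x\app\lambda$ if
\[
\frac{x_k}{\Lambda_{S(\lambda)}(x)}\ \to\ \lambda_k\qquad\text{for }k=1,\dots,d .
\]
A quotient with zero denominator is counted as $0$.

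\begin{thm}\label{main}
To each $\lambda\in\cb$ corresponds a solution $h_\lambda$ of \eqref{harm}, with invariant measure $\mu_\lambda$, so that the following statements hold.
\begin{enumerate}
\item Along a sequence of vertices with $|x|\to\infty$, the ratio $\dim(p,x)/\dim(x)$ converges for every $p$ if and only if $x\app\lambda$ for some $\lambda\in\cb$. The limit is then $h_\lambda(p)$.
\item The map $\lambda\mapsto\mu_\lambda$ is a bijection from $\cb$ onto the set of ergodic invariant probability measures, and $X_n\app\lambda$ for $\mu_\lambda$-almost every path.
\item The measure $\mu_\lambda$ is fully supported if and only if $|S(\lambda)|\geq2$ and all $\lambda_k>0$. The symmetric measure corresponds to $\lambda=(\infty,\dots,\infty)$.
\end{enumerate}
\end{thm}

The functions $h_\lambda$ are given in Theorem \ref{thm-H} and Proposition \ref{prop-one}. For the usual Euler graph we recover the theorems of \cite{PV1} and \cite{GO}. For $d\geq 3$, uniqueness of the fully supported ergodic measure fails, and it is not enough for \eqref{sym} that all coordinates tend to infinity. The constant, logarithmic and power scales resemble the three regimes that Gnedin and Pitman \cite{GP} found for different Stirling triangles. Here they occur in a single graph.

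In Section \ref{sec-scale} we estimate the scale functions, and in Section \ref{sec-ode} we construct $h_\lambda$. In Section \ref{sec-weighted} we prove the limit theorem for path counts averaged over a level with exponential weights. In Sections \ref{sec-zeros} and \ref{sec-limit} we remove the averaging, one coordinate at a time. Section \ref{sec-lln} contains a law of large numbers, which completes the proof of Theorem \ref{main} and of Formulas \eqref{sym}--\eqref{three}.

Indices of sequences are usually omitted. The letter $K$ denotes constants that do not depend on the position in the sequence, and $f\asymp g$ means that $f/g$ and $g/f$ are bounded.

\section{The scale functions}\label{sec-scale}

For $s\geq3$ the function $U$ is convex, decreasing in each variable, and homogeneous of degree $2-s$. The function $\Lambda_s$ is nondecreasing in each variable and homogeneous of degree $(s-2)/(s-1)$.

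\begin{prop}\label{prop-size}
For $s\geq3$ and $x_1\geq\dots\geq x_s>0$,
\[
\Lambda_s(x)^{s-1}\ \asymp\ x_3\cdots x_s\,\log(ex_2/x_3),
\]
with constants depending only on $s$.
\end{prop}

\begin{proof}
For $y_1\leq\dots\leq y_s$ we have $U(y)\asymp\log(ey_3/y_2)/(y_3\cdots y_s)$. For the upper bound, replace the integrand by $1/((v+y_2)(v+y_3)y_4\cdots y_s)$. For the lower bound, integrate over $[y_2,2y_3]$.

Let $z^{s-1}=x_3\cdots x_s\log(ex_2/x_3)$ and $y_k^0=z/x_k$. Then $x\cdot y^0=sz$ and $U(y^0)\asymp z$, so $\Lambda_s(x)\leq Kz$. For any $y$, either some $y_k\geq y_k^0$, and then $x\cdot y\geq z$, or else $U(y)\geq U(y^0)$. Hence $\Lambda_s(x)\geq z/K$.
\end{proof}

\begin{prop}\label{prop-app}\
\begin{enumerate}
\item A sequence in $[0,\infty)^d$ satisfies $x\app\lambda$ for at most one $\lambda$.
\item Every sequence of vertices with $|x|\to\infty$ has a subsequence along which $x\app\lambda$ for some $\lambda\in\cb$.
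\item If $x\app\lambda$, $|S(\lambda)|\geq2$, and $0\leq m_k=x_k+O(\sqrt{1+x_k})$ for all $k$, then $m\app\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
After passing to a subsequence and relabeling, assume $x_1\geq\dots\geq x_d$. Write $\Lambda_s=\Lambda_s(x_1,\dots,x_s)$, and let $(E_s)$ be the statement $x_s/\Lambda_s\to\infty$. By Proposition \ref{prop-size} and the definitions, it implies $x_s\to\infty$, and also $\Lambda_s\to\infty$ if $s\geq2$. Moreover,
\[
(E_{s+1})\quad\text{holds if and only if}\quad x_{s+1}/\Lambda_s\to\infty .
\]
This is clear for $s=1$. For $s=2$, both conditions are equivalent to $x_3/\log(ex_2/x_3)\to\infty$. For $s\geq3$ we have $(x_{s+1}/\Lambda_{s+1})^s\asymp(x_{s+1}/\Lambda_s)^{s-1}$.

In particular $(E_{s+1})$ implies $(E_s)$. So if $x\app\lambda$, then $S(\lambda)=\{1,\dots,s\}$, where $s$ is the largest index for which $(E_s)$ holds. This proves (1). For (2), take a subsequence along which all quotients $x_k/\Lambda_j$ converge in $[0,\infty]$, and choose $s$ in the same way.

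In (3), let $S=S(\lambda)$. Then $m_k/x_k\to1$ for $k\in S$, so $\Lambda_S(m)/\Lambda_S(x)\to1$. For $k\notin S$ we have $m_k-x_k=o(\Lambda_S(x))$.
\end{proof}

\section{The recurrence relation and a differential equation}\label{sec-ode}

We encode the edge multiplicities by a differential equation, as is done for urn histories in \cite{FDP}. A {\em system} is a list of $d$ nonzero functions $\ell_k(v)=\alpha_kv+\beta_k$ with $\alpha_k,\beta_k\geq0$, at least two of which are nonconstant. Put $Q=\ell_1\cdots\ell_d$, and let $v_0$ be the largest zero of $Q$. For $t>0$ define $V(t)>v_0$ and $g_x(t)$ by
\[
t=\int_{V(t)}^\infty\frac{dv}{Q(v)},\qquad
g_x(t)=\prod_{k=1}^d\alpha_k^{x_k}\,\ell_k(V(t))^{b_k(x)} ,
\]
where $0^0=1$. Since $V'=-Q(V)$, we have
\begin{equation}\label{grec}
g_{x+e_k}=\frac{\alpha_kQ(V)}{\ell_k(V)}\,g_x,\qquad -g_x'=\sum_kb_k(x)\,g_{x+e_k},
\end{equation}
and therefore
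\begin{equation}\label{gder}
\Big(-\frac d{dt}\Big)^{n-|p|}g_p=\sum_{|x|=n}\dim(p,x)\,g_x .
\end{equation}

Call a system {\em simple} if $Q$ has $d$ distinct zeros, and in that case put $A=Q'(v_0)>0$. If $|S(\lambda)|\geq2$, the {\em system of $\lambda$} is
\[
\ell_k(v)=v\quad(k\in S(\lambda)),\qquad \ell_k(v)=\lambda_kv+1\quad(k\notin S(\lambda)).
\]
We denote its functions $g_x$ by $g_x^\lambda$.

\begin{thm}\label{thm-H}
Let $|S(\lambda)|\geq2$, and fix a vertex $x$.
\begin{enumerate}
\item We have $g_x^\lambda(t)=\int_0^\infty e^{-\tau t}H_x(\tau)\,d\tau$, where $H_x$ is real analytic on $(0,\infty)$ and $0\leq H_x(\tau)\leq K(1+\tau)^K/\tau$. If $\lambda_k=0<x_k$ for some $k$, then $H_x=0$. Otherwise $H_x>0$ everywhere. The function
\begin{equation}\label{hdef}
h_\lambda(x)=H_x(1)/H_0(1)
\end{equation}
satisfies \eqref{harm}.
\item Let a sequence of simple systems converge coefficientwise to the system of $\lambda$, with directions labeled so that $\ell_1(v_0)=0$. Then $A\to0$ and
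\begin{equation}\label{lattice}
g_x(t)=A\sum_{j=0}^\infty\eta_{x,j}\,e^{-\tau_jt},\qquad\tau_j=(c_1+j)A .
\end{equation}
Here $0\leq\eta_{x,j}\leq K(1+\tau_j)^K/\tau_j$, and $\eta_{x,j}-H_x(\tau_j)\to0$ uniformly for $\tau_j$ in compact subsets of $(0,\infty)$.
\end{enumerate}
\end{thm}

\begin{proof}
First consider one simple system. Write its zeros as $v_0-a_k$, with $0=a_1<a_2<\dots<a_d$, and put $a_3=\infty$ if $d=2$. Regard $W=V-v_0$ as a function of $q=e^{-At}$.

\begin{lem}\label{lem-pick}
The function $W$ extends holomorphically to $\C\setminus[1,\infty)$, where
\[
W=\int_{[0,1]}\frac{q\,d\nu(\sigma)}{1-\sigma q}
\]
for a finite positive measure $\nu$. The functions $W/q$ and $W+a_k$, $k\geq2$, have no zeros there.
\end{lem}

\begin{proof}
Translate the variable so that $v_0=0$. In the upper half-plane let
\[
T(w)=\int_w^\infty\frac{dv}{Q(v)}=-\sum_kr_k\log(w+a_k),\qquad r_k=\frac1{Q'(-a_k)},
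\]
and let $\theta(w)=\sum_k\arg(w+a_k)$. We have $r_1=1/A$ and $r_2=-r_1\prod_{k\geq3}a_k/(a_k-a_2)\leq-r_1$. So the boundary value of $\im T$ is $0$ on $(0,\infty)$, is $-\pi/A$ on $(-a_2,0)$, and is nonnegative on $(-a_3,-a_2)$.

If $\im w_0>0$ and $\theta(w_0)=2\pi$, then $\im T(w_0)>0$. To see this, solve $w'(u)=Q(w)/Q'(w)$ with $w(0)=w_0$. Since $Q$ has real zeros, $\im w'>0$. Also $Q(w(u))=e^uQ(w_0)>0$, so the solution exists for all $u\geq0$ and tends to $\infty$. Thus $T(w_0)=Q(w_0)^{-1}\int_0^\infty e^{-u}w'(u)\,du$ has positive imaginary part.

Let $\Sigma=\{-\pi/A<\im t<0\}$ and
\[
\Omega=\{w:\ \im w>0,\ \theta(w)<2\pi,\ T(w)\in\Sigma\}.
\]
Suppose that $w_j\in\Omega$ and $T(w_j)$ converges in $\Sigma$. The $w_j$ cannot accumulate at $\infty$, where $T\to0$, or at a zero of $Q$, where $T\to\infty$. By the preceding paragraphs they cannot accumulate at any other real point, or at a point with $\theta=2\pi$. So $T:\Omega\to\Sigma$ is proper. As $T'\neq0$, it is a covering, and it maps each component of $\Omega$ biholomorphically onto $\Sigma$. Note that $t\mapsto e^{-At}$ maps $\Sigma$ biholomorphically onto the upper half-plane.

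The function $e^{-AT(w)}=w\prod_{k\geq2}(w+a_k)^{Ar_k}$ is analytic on $(-a_2,\infty)$, has positive derivative there, and maps this interval onto $(-\infty,1)$. Its inverse extends $W$ to a neighborhood of $(-\infty,1)$ and sends the points just above the axis into one component of $\Omega$. Hence $W$ extends to a holomorphic map of the upper half-plane into itself, and by reflection to $\C\setminus[1,\infty)$. The statement about zeros follows. The integral formula is the Nevanlinna representation of such a function, since $W(0)=0$.
\end{proof}

The number $b_1(x)-c_1$ is a nonnegative integer. By the lemma, $q^{-c_1}g_x$ is therefore holomorphic on $\C\setminus[1,\infty)$, and its Taylor series gives \eqref{lattice}. The lemma also shows that $W$ has nonnegative Taylor coefficients. Since
\[
q\,\frac{dW}{dq}=W\prod_{k\geq2}(1+W/a_k),
\]
the operator $q\,d/dq$ sends $\log(W/q)$ and $\log(W+a_k)$, $k\geq 2$, to polynomials in $W$ with nonnegative coefficients. So all positive powers of $W/q$ and $W+a_k$ have nonnegative coefficients, and $\eta_{x,j}\geq0$.

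Let $\Gamma_\tau$ be the boundary of $\{|t|>c_1/\tau,\ |\arg t|<3\pi/4\}$, oriented upward. Its arc has radius at most $1/A$ when $\tau=\tau_j$. Cauchy's formula in the variable $q$ gives
\begin{equation}\label{cauchy}
\eta_{x,j}=\frac1{2\pi i}\int_{\Gamma_{\tau_j}\cap\{|\im t|\leq\pi/A\}}e^{\tau_jt}g_x(t)\,dt .
\end{equation}

Now take a sequence of systems as in (2); one exists for every $\lambda$. The limit of $Q$ has a multiple zero at $0$, so $v_0\to0$, $1\in S(\lambda)$ and $A\to0$. For real $t>0$, $V(t)$ converges and $g_x(t)\to g_x^\lambda(t)$. In the region
\[
|\arg t|\leq5\pi/6,\qquad|\im t|\leq\pi/A,\qquad\operatorname{Re}t\leq1/A,
\]
the distance from $e^{At}$ to $[0,1]$ is at least $A|t|/K$, and $|e^{At}-e^A|\leq KA(|t|+1)$. By Lemma \ref{lem-pick}, in this region
\[
|W|\leq(V(1)-v_0)\sup_{0\leq\sigma\leq1}\frac{e^A-\sigma}{|e^{At}-\sigma|}\leq K(1+1/|t|),
\]
and so $|g_x(t)|\leq K(1+1/|t|)^K$. With \eqref{cauchy}, this gives the bound on $\eta_{x,j}$.

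By Vitali's theorem, $g_x$ converges locally uniformly in $|\arg t|<5\pi/6$ to a continuation of $g_x^\lambda$. Define
\begin{equation}\label{Hint}
H_x(\tau)=\frac1{2\pi i}\int_{\Gamma_\tau}e^{\tau t}g_x^\lambda(t)\,dt .
\end{equation}
The radius of the arc does not affect the integral, so $H_x$ is analytic. Dominated convergence in \eqref{cauchy} proves the rest of (2), and with it the bounds on $H_x$.

By the continuity theorem for Laplace transforms \cite[XIII.1]{Fe}, the measures $A\sum_j\eta_{x,j}\delta_{\tau_j}$ converge vaguely on $[0,\infty)$ to a measure with transform $g_x^\lambda$. On $(0,\infty)$ this measure is $H_x\,d\tau$. It has no atom at $0$, because $g_x^\lambda(t)\to0$ as $t\to\infty$.

If $g_x^\lambda\neq0$, it is a positive multiple of the square of the function $g_0^\lambda$ formed with $b(x)/2$ in place of $c$. The density of that function is nonnegative, analytic and not identically zero. Its convolution with itself is continuous and positive on $(0,\infty)$, so $H_x>0$. Finally, \eqref{grec} gives $\tau H_x=\sum_kb_k(x)H_{x+e_k}$, and this yields \eqref{harm} at $\tau=1$.
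\end{proof}

\begin{rem}\label{rem-zero}
The construction of $H_0$ remains valid if $c_k=0$ for some $k\notin S(\lambda)$.
\end{rem}

\section{Limit theorems for weighted path counts}\label{sec-weighted}

For $y\in(0,\infty)^d$ and a level $n$, put
\[
Z_p(y)=\sum_{|x|=n}\dim(p,x)\,y^{b(x)} .
\]
Let $\PP_{n,y}$ give each path of length $n$ from $0$ a probability proportional to its weight times $y^{-X_n}$. Then $\PP_{n,y}(X_{|p|}=p)=\dim(p)Z_p(y)/Z_0(y)$.

\begin{thm}\label{thm-can}
Consider a sequence of pairs $(n,y)$ for which the mean vectors $m=\EE_{n,y}X_n$ satisfy $m\app\lambda$, with $|S(\lambda)|\geq2$. Then $Z_p(y)/Z_0(y)\to h_\lambda(p)$ for every $p$.
\end{thm}

\begin{proof}
We may pass to subsequences freely. By Proposition \ref{prop-app}(1), it is enough to find a subsequence and a point $\lambda'$ such that $m\app\lambda'$ and the ratios tend to $h_{\lambda'}(p)$.

After a small perturbation and a relabeling we may assume $y_1<\dots<y_d$. Rescaling $y$ does not change $\PP_{n,y}$. The relation between $\PP_{n,y}$ and $Z_p/Z_0$ shows that it does not change the ratios either. So we may also assume
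\[
T(y):=\int_0^\infty\frac{du}{\prod_k(u+y_k)}=n .
\]
Put $a_k=y_k-y_1$ and $A=a_2\cdots a_d$. Then
\[
nA=\int_{y_1}^\infty\frac{dw}{w\prod_{k\geq2}(1+w/a_k)},
\]
and hence
\begin{equation}\label{nA}
\log(y_2/y_1)-d\ \leq\ nA\ \leq\ \log(y_2/y_1).
\end{equation}
For the upper bound, drop the factors with $k\geq3$. The lower bound is trivial if $y_2<2y_1$. Otherwise it follows by integrating $1/w-(d-1)/a_2$ over $[y_1,a_2]$.

\begin{lem}\label{lem-small}
The product $y_2\cdots y_d$ tends to $0$.
\end{lem}

\begin{proof}
Suppose $A\geq\delta>0$ along a subsequence. Then $y_1/y_k\leq e^{-\delta n}$ for $k\geq2$. Comparison with the path that uses only direction $1$ gives
\[
\PP_{n,y}(X_{n,1}=n-j)\leq(Kn^2)^j(1+j/c_1)^ne^{-\delta nj}.
\]
This is at most $e^{-\delta nj/2}$ once $j$ and $n$ exceed fixed bounds. So $m_2+\dots+m_d$ is bounded, contrary to $|S(\lambda)|\geq2$. Thus $A\to0$.

If $y_2\geq2y_1$, then $y_2\cdots y_d\leq2^{d-1}A$. If $y_2<2y_1$, then $n=T(y)\leq1/(y_1y_3\cdots y_d)$, so $y_2\cdots y_d\leq2/n$.
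\end{proof}

We may assume that each $B_j=y_j^{j-1}y_{j+1}\cdots y_d$, $2\leq j\leq d$, converges in $[0,\infty]$. Let $s\geq2$ be the largest index with $B_s\to0$, and put
\[
R=(y_{s+1}\cdots y_d)^{-1/(s-1)},\qquad
\eps_k=\frac{y_k}R\ \ (k\leq s),\qquad\alpha_k=\frac R{y_k}\ \ (k>s).
\]
Then $\eps_k^{s-1}\leq B_s\to0$, and $\alpha_k^{s-1}\leq1/B_{s+1}$ is bounded. We may assume $\alpha_k\to\lambda_k'<\infty$ for $k>s$. Put $\lambda_k'=\infty$ for $k\leq s$.

The systems $\ell_k=v+\eps_k$ $(k\leq s)$, $\ell_k=\alpha_kv+1$ $(k>s)$ are simple and converge to the system of $\lambda'$. They have $Q(v)=R^{-1}\prod_k(Rv+y_k)$, so $Q'(v_0)=A$ and $V(n)=0$. It follows that
\[
y^{b(x)}=\kappa\,g_x(n),\qquad\kappa=R^{c_1+\dots+c_s}\prod_{k>s}y_k^{c_k}.
\]
With $\varphi(\tau)=\tau e^{-\tau}$, Formulas \eqref{gder} and \eqref{lattice} give
\begin{equation}\label{Zsum}
Z_p(y)=\kappa A\sum_j\eta_{p,j}\,\tau_j^{-|p|}\varphi(\tau_j)^n .
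\end{equation}

\begin{lem}\label{lem-theta}
Let $\Theta=A\sum_j\varphi(\tau_j)^n$ and $M(A)=\max_j\varphi(\tau_j)^n$. For $0<A\leq1/c_1$ we have $\Theta\asymp(A+n^{-1/2})M(A)$. On this interval $\log M(A)$ has Lipschitz constant at most $n$, and it tends to $-n$ as $A\to0$.
\end{lem}

\begin{proof}
The function $\log\varphi$ is concave, with maximum $-1$ at $\tau=1$. So $M(A)$ is attained at a point with $|\tau_j-1|\leq A$. There the derivative of $n\log\varphi((c_1+j)A)$ with respect to $A$ is $n(1-\tau_j)/A$. This proves the statements about $\log M$.

Let $\tau_-\leq1\leq\tau_+$ be the points $\tau_j$ adjacent to $1$. By concavity, $\varphi(\tau_\pm\pm u)/\varphi(\tau_\pm)\leq e\varphi(1\pm u)$ for $u\geq0$, as long as the arguments are positive. Therefore
\[
\Theta\leq M(A)\Big(2A+\int_0^\infty(e\varphi)^n\,d\tau\Big)\leq KM(A)(A+n^{-1/2}).
\]
Clearly $\Theta\geq AM(A)$. If $A\leq n^{-1/2}$, then at least $n^{-1/2}/A$ points $\tau_j$ lie in $[1,1+2n^{-1/2}]$, and each has $\varphi(\tau_j)^n\geq e^{-n-2}\geq e^{-2}M(A)$.
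\end{proof}

Since $A\to0$, the lemma gives $\Theta=e^{-n+o(n)}$. By the bound on $\eta_{p,j}$, the terms of \eqref{Zsum} with $|\tau_j-1|\geq\delta$ contribute at most $K\kappa\max_{|\tau-1|\geq\delta}\varphi(\tau)^{n-|p|-1}$, which is $o(\kappa\Theta)$. Theorem \ref{thm-H}(2) now gives
\begin{equation}\label{Zasy}
Z_p(y)=\kappa\,\Theta\,\big(H_p(1)+o(1)\big),
\end{equation}
where $H_p$ belongs to $\lambda'$. So the ratios tend to $h_{\lambda'}(p)$.

It remains to prove $m\app\lambda'$. With $\alpha_k=1$ for $k\leq s$, put
\[
m_k^*=\int_0^\infty\frac u{u+y_k}\,\frac{du}{\prod_j(u+y_j)}=\int_0^\infty\frac{\alpha_kv}{\ell_k(v)}\,\frac{dv}{Q(v)} .
\]

\begin{lem}\label{lem-mean}
We have $m_k=m_k^*+O(\sqrt{1+m_k^*})$.
\end{lem}

\begin{proof}
Let $y^z$ be obtained from $y$ by multiplying $y_k$ by $e^{-z}$. Here $z\in[-1,1]$ may vary along the sequence, and we require that $y^z$ have distinct coordinates. Let $\hat y$ be the multiple of $y^z$ with $T(\hat y)=n$. Then $\hat y_j\asymp y_j$ for all $j$.

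We claim that $Z_0(\hat y)\asymp Z_0(y)$. Form the systems for $\hat y$ with the same $s$. Then $\hat\eps_j\to0$, the $\hat\alpha_j$ are bounded, and $\hat\kappa\asymp\kappa$. So \eqref{Zasy} holds for $\hat y$ along any subsequence on which the $\hat\alpha_j$ converge and the smallest coordinate has a fixed index. It is thus enough to show $\hat\Theta\asymp\Theta$. By \eqref{nA}, $\hat A-A=O(1/n)$. If $\hat y_1$ is the smallest coordinate of $\hat y$, Lemma \ref{lem-theta} gives $\hat\Theta\asymp\Theta$. If it is not, then $y_2\asymp y_1$, both $A$ and $\hat A$ are $O(1/n)$, and the lemma gives $\hat\Theta\asymp n^{-1/2}e^{-n}\asymp\Theta$. This proves the claim.

The functions $Z_0$ and $T$ are homogeneous of degrees $|c|+(d-1)n$ and $1-d$. Hence
\[
\EE_{n,y}e^{zX_{n,k}}=e^{z(n+c_k)}\frac{Z_0(y^z)}{Z_0(y)}\asymp\Big(\frac{e^{-z}T(y^z)}n\Big)^{-n}.
\]
Moreover,
\[
e^{-z}T(y^z)=\int_0^\infty\Big(1+\frac{(e^z-1)u}{u+y_k}\Big)^{-1}\frac{du}{\prod_j(u+y_j)}=n-zm_k^*+O(z^2m_k^*).
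\]
This quantity is at least $n/e$, and $m_k^*\leq n$. So Jensen's inequality gives $zm_k\leq zm_k^*+Kz^2m_k^*+K$. Now take $z$ of each sign with $|z|\asymp(1+m_k^*)^{-1/2}$.
\end{proof}

\begin{lem}\label{lem-star}
We have $m^*\app\lambda'$.
\end{lem}

\begin{proof}
For fixed $\delta>0$, the range $v\geq\delta$ contributes a bounded amount to each integral in this proof. For $v\leq\delta$ and $j>s$ we have $\ell_j(v)=1+O(\delta)$.

Let $s=2$. Then $m_1^*\geq m_2^*\asymp1/\eps_2$, so $\Lambda_2(m_1^*,m_2^*)\sim\log(1/\eps_2)$. Also
\[
\int_0^\delta\frac{v\,dv}{(v+\eps_1)(v+\eps_2)}=\log(1/\eps_2)+O_\delta(1).
\]
Hence $m_k^*=(\lambda_k'+o(1))\log(1/\eps_2)$ for $k>2$.

Let $s\geq3$, and put $\xi=-\nabla U(\eps)$. Since $\eps\to0$, we have $U(\eps)\to\infty$, and the integrals concentrate at $v=0$. Thus $m_k^*\sim\xi_k$ and $\xi_k/U(\eps)\to\infty$ for $k\leq s$, while $m_k^*=(\lambda_k'+o(1))U(\eps)$ for $k>s$. By convexity, the infimum defining $\Lambda_s(\xi)$ is attained at $\eps$. By Euler's identity, $\xi\cdot\eps=(s-2)U(\eps)$. Therefore $\Lambda_s(m_1^*,\dots,m_s^*)\sim\Lambda_s(\xi)=U(\eps)$.
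\end{proof}

Lemmas \ref{lem-mean} and \ref{lem-star} and Proposition \ref{prop-app}(3) give $m\app\lambda'$, and Theorem \ref{thm-can} follows.
\end{proof}

\section{Interlacing of zeros}\label{sec-zeros}

A real polynomial is {\em stable} if it does not vanish when all its variables lie in the open upper half-plane. We use the following facts; see \cite[Section 2]{W}. Differentiation and substitution of a real value for a variable turn a stable polynomial into one that is stable or zero. So does extraction of the coefficient of a power of a variable. If $f$ is stable and $z$ is a new variable, then $f+z\,\partial_kf$ is stable. If $f,g$ are nonzero real polynomials in one variable and $f+zg$ is stable, then their zeros are real and weakly interlace.

A nonzero polynomial $f=\sum f_jt^j$ with $f_j\geq0$, together with a number $t>0$, defines the probability law $f_jt^j/f(t)$. If $f$ has only real zeros $-\rho_i$, this is the law of a {\em Bernoulli sum}: a sum of independent $0$-$1$ variables, with means $\pi_i=t/(t+\rho_i)$. Its mean is $\sum\pi_i$ and its variance is $\sum\pi_i-\sum\pi_i^2$. So for two such polynomials with interlacing zeros, the means differ by at most $1$ and the variances by at most $2$.

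Put $D_j=\sum_kw_k(c_k+j-w_k\partial_k)$, where $\partial_k=\partial/\partial w_k$. Then
\begin{equation}\label{D}
\sum_{|x|=n}\dim(p,x)\,w^x=D_{n-1}\cdots D_{|p|}\,w^p .
\end{equation}
For $c=(1,\dots,1)$ and $p=0$, the stability of this polynomial is due to Haglund and Visontai \cite{HV}. We need the following version.

\begin{lem}\label{lem-stable}
If $f(w,z)$ is stable and has degree at most $j$ in each $w_k$, then $D_jf$ is stable and has degree at most $j+1$ in each $w_k$.
\end{lem}

\begin{proof}
Let all variables lie in the upper half-plane. As a polynomial in $w_k$, $f$ has $j'\leq j$ zeros $\rho$, all with $\im\rho\leq0$. The number
\[
w_k\Big(c_k+j-\frac{w_k\partial_kf}f\Big)=(c_k+j-j')w_k+\sum_{\rho\neq0}\Big(\frac1{w_k}-\frac1\rho\Big)^{-1}
\]
has positive imaginary part. Summing over $k$ gives $\im(D_jf/f)>0$. The degree bound is clear.
\end{proof}

Fix a vertex $x$ at level $n$, and write $Y=X_n$. For $1\leq r\leq d$ and $w\in(0,\infty)^r$, let $\PP_w^r$ be $\PP_{n,y}$ conditioned on $Y_k=x_k$ for all $k>r$, where $y_k=1/w_k$ for $k\leq r$. The other coordinates of $y$ play no role.

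\begin{prop}\label{prop-int}
Let $2\leq r\leq d$. The following statements hold under $\PP_w^r$.
\begin{enumerate}
\item The law of $Y_r$ is that of a Bernoulli sum, with support $\{0,\dots,x_1+\dots+x_r\}$.
\item For $i<r$, the conditional mean $\EE(Y_i\mid Y_r=j)$ changes by at most $1$ when $j$ changes by $1$.
\item Let $l=|p|\leq x_1$, and suppose that the event $X_l=p$ has positive probability. Conditioned on this event, $Y_r$ still has the law of a Bernoulli sum. The conditioning changes its mean and variance by amounts bounded in terms of $l$ alone.
\end{enumerate}
\end{prop}

\begin{proof}
For a polynomial $f$, let $\Psi f$ be obtained by extracting the coefficient of $\prod_{k>r}w_k^{x_k}$ and substituting the given values of $w_1,\dots,w_{r-1}$. Statement (1) follows by applying $\Psi$ to \eqref{D} with $p=0$.

For (2), leave $w_i$ free as well. We get a stable polynomial $F=\sum_jF_j(w_i)w_r^j$. Setting $w_r=0$ in $(1+z\partial_r)\partial_r^jF$ shows that $F_j+(j+1)zF_{j+1}$ is stable. So the zeros of $F_j$ and $F_{j+1}$ interlace.

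For (3), put $f_{p'}=\Psi D_{n-1}\cdots D_l\,w^{p'}$ for all $p'$ with $0\leq p'\leq p$ coordinatewise. The polynomial $D_{n-1}\cdots D_l\,w^{p'}$ is a combination with positive coefficients of all monomials $w^{p'+u}$ with $u\geq0$, $|u|=n-l$. Since $p_k\leq x_k$ for $k>r$ and $l\leq x_1$, we have $f_{p'}\neq0$. If $p'+e_k\leq p$, then Lemma \ref{lem-stable}, applied to $w^{p'}(w_k+z)$, shows that $f_{p'+e_k}+zf_{p'}$ is stable.

Hence $f_p$ has real zeros, and the mean and variance of its law differ from those for $f_0$ by at most $l$ and $2l$. The polynomial $f_0$ depends on $p$ only through $l$. The conditional law of $Y_r$ is the one given by $f_p$, and the unconditioned law is a mixture of these laws over the vertices at level $l$. This proves (3).
\end{proof}

\section{Limit theorems for path counts}\label{sec-limit}

We need three classical facts about a Bernoulli sum $B$ with mean $m$ and variance $\sigma^2$; see \cite{Pi}. Its law is log-concave. Each mode is within $1$ of $m$ (Darroch \cite{Da}). Finally, with an absolute constant $K$,
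\begin{equation}\label{llt}
\sup_j\Big|\sigma\,\PP(B=j)-\frac1{\sqrt{2\pi}}e^{-(j-m)^2/2\sigma^2}\Big|\leq\frac K\sigma .
\end{equation}

\begin{thm}\label{thm-micro}
If a sequence of vertices satisfies $x\app\lambda$ with $|S(\lambda)|\geq2$, then $\dim(p,x)/\dim(x)\to h_\lambda(p)$ for every $p$.
\end{thm}

\begin{proof}
We may assume $x_1\geq\dots\geq x_d$. Fix $p$, and let $C$ be the event $X_{|p|}=p$. We prove the following statement by downward induction on $r$.

\medskip\noindent
$(I_r)$ {\em Along any subsequence, if $w\in(0,\infty)^r$ varies so that $\EE_w^rY_i=x_i+O(\sqrt{1+x_i})$ for all $i$, then $\PP_w^r(C)\to\mu_\lambda(C)$.}

\medskip
Statement $(I_d)$ follows from Theorem \ref{thm-can} and Proposition \ref{prop-app}(3). Statement $(I_1)$ is the theorem, since under $\PP_w^1$ we have $Y=x$ and $C$ has probability $\dim(p)\dim(p,x)/\dim(x)$.

Assume $(I_r)$ for some $r\geq2$, and let $w'\in(0,\infty)^{r-1}$ satisfy the hypothesis of $(I_{r-1})$. For any $w=(w',w_r)$, conditioning $\PP_w^r$ on $Y_r=x_r$ gives $\PP_{w'}^{r-1}$. By Proposition \ref{prop-int}(2),
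\[
|\EE_w^rY_i-\EE_{w'}^{r-1}Y_i|\leq\EE_w^r|Y_r-x_r|\qquad(i\leq r).
\]
Since $x_r\leq x_i$, statement $(I_r)$ applies to $w$ whenever
\begin{equation}\label{close}
\EE_w^r|Y_r-x_r|=O(\sqrt{1+x_r}).
\end{equation}

Choose $w_r$ so that the values $x_r$ and $x_r+1$ of $Y_r$ are equally likely, and write $\PP=\PP_w^r$. Then $x_r$ is a mode, so $|\EE Y_r-x_r|\leq1$. The variance $\sigma^2$ of $Y_r$ is at most its mean. Thus \eqref{close} holds, and $\PP(C)\to\mu_\lambda(C)$. We must show that $\PP(C\mid Y_r=x_r)$ has the same limit. After passing to a subsequence there are two cases.

Suppose $\sigma\to\infty$. If $\PP(C)=0$, both probabilities vanish. Otherwise Proposition \ref{prop-int}(3) and \eqref{llt} give $\PP(Y_r=x_r\mid C)/\PP(Y_r=x_r)\to1$, and Bayes' formula finishes this case.

Suppose $\sigma$ is bounded. We may assume that for every integer $j$ the limits
\[
u_j=\lim\PP(Y_r=x_r+j),\qquad v_j=\lim\PP(C\cap\{Y_r=x_r+j\})
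\]
exist. Since $x_r$ is a mode, Chebyshev's inequality gives $u_0>0$. A Bernoulli sum satisfies $\log\EE e^{z(B-m)}\leq\sigma^2e^{|z|}$, so each exponential moment of $Y_r-x_r$ is bounded. Hence \eqref{close} remains true when $w_r$ is replaced by $e^zw_r$, for any fixed real $z$. Applying $(I_r)$ to these weights gives
\[
\sum_jv_je^{zj}=\mu_\lambda(C)\sum_ju_je^{zj}\qquad\text{for all real }z .
\]
Comparing coefficients, we get $v_0/u_0=\mu_\lambda(C)$.
\end{proof}

The case of one unbounded coordinate is elementary. We follow the computation in \cite[Section 2.1]{PV2}.

\begin{prop}\label{prop-one}
Let $\lambda\in\cb$ have $S(\lambda)=\{1\}$, and put $N=\lambda_2+\dots+\lambda_d$. If $x\app\lambda$, then $\dim(p,x)/(c_1+N)^{x_1}$ has a finite limit $L(p)$, and $L(0)>0$. The function $h_\lambda=L/L(0)$ satisfies \eqref{harm}. For $\mu_\lambda$-almost every path, $X_{n,k}=\lambda_k$ for all $k\geq2$ and all large $n$.
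\end{prop}

\begin{proof}
Eventually $x_k=\lambda_k$ for $k\geq2$. If $p_k>\lambda_k$ for some $k$, then $L(p)=0$. Otherwise put $N'=|p|-p_1$. A path from $p$ to $x$ is determined by the order of its $N-N'$ steps in directions other than $1$, and by the lengths $i_{N'},\dots,i_N$ of the runs in direction $1$ that they separate. Its weight divided by $(c_1+N)^{x_1-p_1}$ is
\[
\prod_{j=N'}^{N-1}\Big(\frac{c_1+j}{c_1+N}\Big)^{i_j}
\]
times a positive polynomial in $i_{N'},\dots,i_{N-1}$ that does not depend on $x_1$. So $L(p)$ is the sum of a convergent positive series.

As a limit of ratios of path counts, $h_\lambda$ satisfies \eqref{harm}. If $N'=N$, then $L(p)=(c_1+N)^{-p_1}$. Therefore the terms of the series for $L(0)$, divided by $L(0)$, are the measures of the cylinders that end with the $N$th step outside direction $1$. These disjoint cylinders have total measure $1$.
\end{proof}

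The other one-element sets $S(\lambda)$ are treated by relabeling.

\section{A law of large numbers}\label{sec-lln}

\begin{thm}\label{thm-lln}
Let $S=S(\lambda)$ have $s\geq2$ elements. Under $\mu_\lambda$, in probability, $X_{n,k}/n\to1/s$ for $k\in S$, and $X_{n,k}/\Lambda_S(X_n)\to\lambda_k$ for every $k$.
\end{thm}

\begin{proof}
Fix $k\notin S$. If $\lambda_k=0$, then $X_{n,k}=0$ almost surely, so assume $\lambda_k>0$. For the system of $\lambda$, put $\psi=\lambda_k\prod_{j\neq k}\ell_j(V)$. As $t\to\infty$ we have $V\to0$ and $t\sim V^{1-s}/(s-1)$, so
\begin{equation}\label{psi}
\psi(t)\sim\lambda_k\big((s-1)t\big)^{-s/(s-1)} .
\end{equation}
By Remark \ref{rem-zero}, $\psi$ is the Laplace transform of a continuous positive function $\rho$ on $(0,\infty)$. Formulas \eqref{grec} and \eqref{gder} give
\begin{equation}\label{conv}
H_{x+e_k}=\rho*H_x,\qquad\sum_{|x|=n}\dim(p,x)H_x=\tau^{n-|p|}H_p .
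\end{equation}
Let $I_j=X_{j+1,k}-X_{j,k}$ and $J_j=I_j/b_k(X_j)$.

\begin{lem}\label{lem-J}
We have $\EE J_j\sim\psi(j)$ as $j\to\infty$. For $2\leq l<j$, the quotient $\EE J_lJ_j/(\psi(l)\psi(j))$ is bounded, and it tends to $1$ as $l\to\infty$, uniformly in $j$.
\end{lem}

\begin{proof}
For a function $F$ on $(0,1]$ put
\[
(R_lF)(\tau)=\frac1{\psi(l)}\int_0^\tau(1-u/\tau)^lF(\tau-u)\rho(u)\,du .
\]
By \eqref{conv},
\[
\EE J_j=\psi(j)\frac{(R_jH_0)(1)}{H_0(1)},\qquad
\EE J_lJ_j=\psi(l)\psi(j-1)\frac{(R_{j-1}R_lH_0)(1)}{H_0(1)} .
\]
Suppose $0\leq F(\tau)\leq K/\tau$ and $l\geq2$. Since $1-u/\tau\leq e^{-u}$, we get $R_lF(\tau)\leq K\psi(l-1)/(\tau\psi(l))$. So $R_lF$ satisfies a bound of the same form, uniformly in $l$.

Now let $\delta$ be small and $\tau\geq1-\delta$. The same estimate shows that the range $u>\delta$ contributes an amount exponentially small in $l$. For $u\leq\delta$, the factor $(1-u/\tau)^l$ lies between $e^{-(1+4\delta)lu}$ and $e^{-lu}$. So by \eqref{psi} the kernel has mass $1+O(\delta)+o(1)$ on $[0,\delta]$ as $l\to\infty$. Thus if $F$ is close to a constant on $[1-2\delta,1]$, then $R_lF$ is close to that constant on $[1-\delta,1]$ for large $l$. Apply these two observations first to $H_0$ and then to $R_lH_0$.
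\end{proof}

Put $N_n=\sum_{j=2}^{n-1}I_j$ and $L_n=\sum_{j=2}^{n-1}j\psi(j)$. Then $|X_{n,k}-N_n|\leq2$, $L_n\to\infty$ and $L_n=o(n)$. We have
\[
I_j=(c_k+j-X_{j,k})J_j\leq(c_k+j)J_j .
\]
By Lemma \ref{lem-J}, the inequality gives $\EE N_n(N_n-1)\leq(1+o(1))L_n^2$. It also gives $\EE X_{j,k}J_j=O((1+L_j)\psi(j))=o(j\psi(j))$. The equality then shows that $\EE N_n\sim L_n$. Hence $X_{n,k}/L_n\to1$ in probability.

By \eqref{psi}, $L_n\sim\lambda_k\log n$ if $s=2$, and
\[
L_n\sim\lambda_k\,\frac{((s-1)n)^{(s-2)/(s-1)}}{(s-1)(s-2)}\qquad\text{if }s\geq3 .
\]
At the point $(n/s,\dots,n/s)$, the infimum in \eqref{Lam} is attained when all $y_i=((s-1)n)^{-1/(s-1)}$. Evaluating it shows that in both cases $L_n\sim\lambda_k\Lambda_s(n/s,\dots,n/s)$.

Finally, let $i,i'\in S$. Then $h_\lambda(x+e_i)=h_\lambda(x+e_{i'})$, so the probabilities of steps in these two directions are proportional to $b_i(x)$ and $b_{i'}(x)$. These steps change $\Delta=b_i-b_{i'}$ by $-1$ and $+1$, and the other steps do not change it. So $\EE\Delta(X_n)^2$ grows by at most $1$ per step, and $(X_{n,i}-X_{n,i'})/n\to0$ in probability. The coordinates outside $S$ are $o(n)$. Hence $X_{n,i}/n\to1/s$ and $\Lambda_S(X_n)/\Lambda_s(n/s,\dots,n/s)\to1$, which proves the theorem.
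\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{thm-micro} and Proposition \ref{prop-one} show that the ratios tend to $h_\lambda$ if $x\app\lambda$. By Theorem \ref{thm-lln} and Proposition \ref{prop-one}, every sequence of levels has a subsequence along which $X_n\app\lambda$ $\mu_\lambda$-almost surely. So the limit in \eqref{erg}, which exists, equals $h_\lambda(p)$, and $\mu_\lambda$ is ergodic. If $\mu_\lambda=\mu_{\lambda'}$, we can use one subsequence for both, and Proposition \ref{prop-app}(1) gives $\lambda=\lambda'$.

Suppose that the ratios converge along a sequence of vertices. By Proposition \ref{prop-app}(2), each subsequence has a further one with $x\app\lambda$. Then $h_\lambda$ is the limit of the ratios, so $\lambda$ does not depend on the subsequence. Thus $x\app\lambda$ along the whole sequence. This proves (1), and (2) follows from \eqref{erg}.

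The statement on supports follows from Theorem \ref{thm-H} and Proposition \ref{prop-one}. For $\lambda=(\infty,\dots,\infty)$ we have $Q=v^d$ and $g_x^\lambda(t)=((d-1)t)^{-\gamma}$, where $\gamma=|x|+|c|/(d-1)$. Hence $H_x(1)=(d-1)^{-\gamma}/\Gamma(\gamma)$, and $h_\lambda$ is the right side of \eqref{sym}.
\end{proof}

The equivalence of \eqref{sym} and \eqref{crit} now follows from Proposition \ref{prop-size}.

To obtain \eqref{three}, take $\lambda=(\infty,\infty,a)$. The variable $\zeta=a+1/V$ satisfies $t=\zeta-a-a\log(\zeta/a)$. In \eqref{Hint}, move the contour to the image of the boundary of $\{|\zeta|>K,\ |\arg\zeta|<2\pi/3\}$, with $K$ large. Writing $b=b(p)$, we get
\[
H_p(1)=\frac{a^{p_3+a}e^{-a}}{2\pi i}\int e^\zeta(\zeta-a)^{1-|b|}\,\zeta^{b_3-1-a}\,d\zeta .
\]
Expanding in powers of $a/\zeta$ and using Hankel's integral for $1/\Gamma$ gives $H_p(1)=a^ae^{-a}\Phi(p)$ when $c=(1,1,1)$.

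\begin{rem}
Let $d=3$ and $c=(1,1,1)$, and choose a path to $(n,n,\lfloor\log n\rfloor)$ uniformly at random, counting parallel edges as distinct. By \eqref{three}, the probabilities of the three possible first steps tend to $e/6$, $e/6$ and $1-e/3$. For the symmetric measure all three equal $1/3$.
\end{rem}

\section{The graph with one distinguished direction}\label{sec-star}

The graph of \cite{PV2} has vertices $(x,j)\in\Z_{\geq0}^d\times\Z_{\geq0}$. There are $c_k+j$ edges from $(x,j)$ to $(x+e_k,j)$ and $c_0+|x|$ edges from $(x,j)$ to $(x,j+1)$. We assume that $c_0$ and the entries of $c=(c_1,\dots,c_d)$ are positive. In this section $\dim$ refers to this graph.

\begin{thm}\label{thm-pv}
If $|x|\to\infty$, $j\to\infty$ and $x/|x|\to\theta$, then for every vertex $(p,q)$,
\[
\frac{\dim((p,q),(x,j))}{\dim((0,0),(x,j))}\ \to\ \theta^p\prod_{i=0}^{|p|+q-1}\frac1{c_0+\theta\cdot c+i} .
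\]
For each probability vector $\theta$ the limit defines an ergodic measure. The fully supported ergodic measures are exactly those obtained when all $\theta_k>0$.
\end{thm}

\begin{proof}
Pass to a subsequence along which all the ratios converge, to a function $h$ with invariant measure $\mu$. Choose a path from the root to $(x,j)$ with probability proportional to its weight, and project it to the plane by $(p,q)\mapsto(|p|,q)$.

\begin{lem}\label{lem-fkg}
Given $L$ and $\delta>0$, there is a level $l$ with the following property. For all late terms of the sequence, both coordinates of the projected path at level $l$ exceed $L$ with probability at least $1-\delta$.
\end{lem}

\begin{proof}
Describe a plane path to $(|x|,j)$ by the heights $N_1\leq\dots\leq N_{|x|}$ of its horizontal steps. These sequences form a distributive lattice. Let $c^+=\max_{k\geq1}c_k$ and $c^-=\min_{k\geq1}c_k$. Let $\PP^\pm$ be the laws on this lattice given by the two-dimensional Euler graphs with constants $(c^\pm,c_0)$.

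The maximum and minimum of two paths together use the same edges as the two paths. So the FKG inequality \cite{FKG} applies to $\PP^\pm$: increasing functions are nonnegatively correlated. The density of the projected path with respect to $\PP^\pm$ is proportional to
\[
\sum_f\prod_i\frac{c_{f(i)}+N_i}{c^\pm+N_i},
\]
where $f$ runs over the words with $x_k$ letters $k$. This density is increasing for $\PP^+$ and decreasing for $\PP^-$. Thus the height at level $l$ lies stochastically between the heights under $\PP^+$ and $\PP^-$. By Theorem \ref{main} in dimension two, $\PP^+$ and $\PP^-$ converge to symmetric measures, under which both coordinates tend to infinity almost surely.
\end{proof}

Let $k\neq k'$. Take a path from $(p+e_k,q)$ to $(x,j)$ with one marked step in direction $k'$, at height $N$. Changing the direction of that step to $k$ gives a marked path from $(p+e_{k'},q)$ to $(x,j)$. This correspondence is one-to-one and onto, and it multiplies the weight by $(c_k+N)/(c_{k'}+N)$. The factor is bounded and tends to $1$ as $N\to\infty$. By Lemma \ref{lem-fkg}, the proportion of horizontal steps with $N\leq L$ tends to $0$ in probability. Sum over the marked paths and divide by $|x|\dim((0,0),(x,j))$. In the limit,
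\[
\theta_{k'}\,h(p+e_k,q)=\theta_k\,h(p+e_{k'},q).
\]
So $h(p+e_k,q)=\theta_k\sum_{k'}h(p+e_{k'},q)$, and by iteration $h(p,q)=\theta^p\,\bar h(|p|,q)$ for some function $\bar h$.

The function $\bar h$ satisfies \eqref{harm} for the two-dimensional Euler graph with constants $(\theta\cdot c,c_0)$, and its measure is the projection of $\mu$. By Lemma \ref{lem-fkg}, both coordinates tend to infinity almost surely under this measure. Since $\bar h$ is the mean of the limit of the ratios along a random path, Theorem \ref{main} shows that the measure is the symmetric one. This proves the limit formula.

Under $\mu$, given the projected path, the directions of the horizontal steps are independent. A step at height $N$ has direction $k$ with probability $\theta_k(c_k+N)/(\theta\cdot c+N)$, which tends to $\theta_k$. So almost every path satisfies the hypotheses of the limit formula, and $\mu$ is ergodic by \eqref{erg}.

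Conversely, let an ergodic measure have full support. The limits of $|x|$ and $j$ along a path are almost surely constant, and full support forces both to be infinite. Take a path with these limits along which \eqref{erg} holds, and a subsequence along which $x/|x|$ converges to some $\theta$. The limit formula identifies the measure, and it has full support exactly when all $\theta_k>0$.
\end{proof}

\end{document}
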